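\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\title{$H^\infty$-calculus on semigroup BMO\\ via von Neumann's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the negative generator of a semigroup of positive contractions on $L^\infty$. Ferguson, Mei and Simanek showed, under Bakry-\'Emery's $\Gamma^2\geq0$ criterion, that $L$ has a completely bounded $H^\infty(S_\eta)$-calculus on $\BMO(\sqrt L)$ for every $\eta>\pi/2$. We give a short proof, which does not need the $\Gamma^2\geq0$ criterion and also covers the noncommutative case. The main observation is that $L+2t^{-2}$ is accretive on the $L^2$ space of the Poisson kernel at time $t$.
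\end{abstract}

\section*{Introduction}

Consider the Poisson semigroup $P_t=e^{-t\sqrt\Delta}$ of the operator $\Delta=-\partial_x^2$ on $\R^n$. Running the heat flow for a time of order $t^2$ increases the kernel of $P_t$ by at most a constant factor. More precisely,
\begin{equation}\label{intro}
P_te^{-s\Delta}f\leq e^{3s/t^2}P_tf
\end{equation}
for all bounded $f\geq0$ and all $s,t>0$. This can be read off from the subordination formula. So it remains true when $\Delta$ is replaced by the negative generator $L$ of any semigroup of positive contractions on $L^\infty$, with $P_t=e^{-t\sqrt L}$. In this article we use (\ref{intro}) to bound functions of $L$ for the seminorm
\begin{equation}\label{BMO}
\|f\|_{\BMO}=\sup_{t>0}\big\|P_t|f-P_tf|^2\big\|_{\infty}^{\frac12}.
\end{equation}
The corresponding space $\BMO(\sqrt L)$ was studied in \cite{M08,JM12}. For BMO spaces of operators with heat kernel bounds, see \cite{DY05}.

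An operator has a bounded $H^\infty(S_\eta)$-calculus, in the sense of McIntosh (\cite{Mc86,Ha06}), when $\|\Phi(L)\|\leq C\|\Phi\|_\infty$ for the bounded analytic functions $\Phi$ on the sector $S_\eta=\{|\arg z|<\eta\}$. Assuming the $\Gamma^2\geq0$ criterion, Junge and Mei (\cite[Theorem 3.3]{JM12}) bounded the multipliers of Laplace transform type of $\sqrt L$ on $\BMO(\sqrt L)$. Without the criterion they obtained such bounds for a smaller seminorm of Carleson type. Ferguson, Mei and Simanek (\cite[Theorem 3]{FMS19}) then reached $L$ itself: under the $\Gamma^2\geq0$ criterion, it has a completely bounded $H^\infty(S_\eta)$-calculus on $\BMO(\sqrt L)$ for all $\eta>\frac\pi2$. Their proof passes through the powers $L^\alpha$ with $\alpha$ near $1$. It combines a complete monotonicity theorem, pointwise bounds for stable densities, estimates for the gradient form of $L^\alpha$, the equivalence of the spaces $\BMO(L^\alpha)$, and a criterion from \cite{CDMY96}. We know of no other proof.

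The main result of this article, Theorem \ref{main}, is their theorem with the $\Gamma^2\geq0$ assumption removed. Its proof uses none of the steps just listed. It also lowers the factor $(1+|s|)^{\frac92}$ in their bound for $L^{is}$ on $\BMO(\sqrt L)$ to $(2+|s|)\ln(2+|s|)$.

Our method is to treat each $t$ in (\ref{BMO}) separately, by writing
\[
(1-P_t)\Phi(L)f=\Phi(L+2t^{-2})(f-P_tf)+\Psi_t(L)f.
\]
By (\ref{intro}), $L+2t^{-2}$ is the negative generator of a contraction semigroup on the $L^2$ space of the kernel of $P_t$. So von Neumann's inequality bounds the first term. The symbol $\Psi_t$ of the second term decays at $0$ and at $\infty$, and this makes that term bounded even in $L^\infty$.

Both tools are classical, and we prove them in the form needed. Von Neumann's inequality (\cite{vN51}) is derived from the translation representation of Lax and Phillips (\cite{LP67}). It is applied through the familiar principle that a Markov operator is a contraction on $L^2$ of a subinvariant measure. The second term is handled by the reproducing formula argument used for the $H^\infty$-calculus on real interpolation spaces (see \cite{Do99,Ha05}). Closest in spirit to our estimate of the first term is a recent result of Mei (\cite{M26}), who compares Poisson variances pointwise for H\"ormander-Mikhlin multipliers on the line, by a computation with the Fourier transform.

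Section 1 contains two elementary inequalities, and Section 2 turns them into a pointwise estimate for positive semigroups. The theorem is proved in Section 3, and examples follow in Section 4. The letter $c$ stands for absolute constants.

\section{Two inequalities for Laplace transforms}

For $t>0$, the function $e^{-t\sqrt z}$ is the Laplace transform of the probability density
\[
\phi_t(u)=\frac{t}{2\sqrt\pi}\,u^{-\frac32}e^{-\frac{t^2}{4u}},\qquad u>0
\]
(see \cite[page 268]{Y80}).

\begin{lemma}\label{density}
For all $s,t,u>0$, we have $\phi_t(u)\leq e^{3s/t^2}\phi_t(u+s)$.
\end{lemma}

\begin{proof}
Integrate the inequality
\[
\partial_u\ln\phi_t(u)=\frac{t^2}{4u^2}-\frac3{2u}=\Big(\frac t{2u}-\frac3{2t}\Big)^2-\frac9{4t^2}\geq-\frac3{t^2}.\qedhere
\]
\end{proof}

The next lemma is a case of von Neumann's inequality.

\begin{lemma}\label{vN}
Let $(S_u)_{u\geq0}$ be a strongly continuous semigroup of contractions on a Hilbert space $H$, with $\|S_u\|\to0$ as $u\to\infty$. Suppose that the Laplace transform $F$ of $k\in L^1(0,\infty)$ satisfies $|F(z)|\leq1$ for $\re z>0$. Then $\|\int_0^\infty k(s)S_sx\,ds\|\leq\|x\|$ for all $x\in H$.
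\end{lemma}

\begin{proof}
Write $S_u=e^{-uA}$. By density we may assume $x\in D(A)$. The formula $[x]^2=2\re(Ax,x)$ defines a Hilbert seminorm on $D(A)$, continuous for the graph norm. Since $[S_ux]^2=-\partial_u\|S_ux\|^2$, we have
\[
\|x\|^2=\int_0^\infty[S_ux]^2du.
\]
The same identity holds for $y=\int_0^\infty k(s)S_sx\,ds\in D(A)$. Put $X(u)=S_ux$ for $u\geq0$ and $X(u)=0$ for $u<0$. Plancherel's theorem for Hilbert space valued functions gives
\[
\|y\|^2=\int_0^\infty\Big[\int_0^\infty k(s)X(u+s)ds\Big]^2du
\leq\sup_{\xi\in\R}|F(i\xi)|^2\int_\R[X(u)]^2du\leq\|x\|^2.\qedhere
\]
\end{proof}

\section{Positive semigroups and Poisson BMO}

From now on $L^\infty$ is either the space of bounded functions on a sigma-finite measure space or a semifinite von Neumann algebra. Its predual is $L^1$, the duality is written $\langle f,g\rangle$, and $|f|^2=f^*f$. A normal state is a positive element of $L^1$ of norm one, viewed as a functional on $L^\infty$. A completely positive contraction $T$ on $L^\infty$ satisfies the Kadison-Schwarz inequality
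\begin{equation}\label{KS}
|Tf|^2\leq T|f|^2.
\end{equation}
In the commutative case every positive map is completely positive.

\subsection{Positive semigroups}

Fix a semigroup $T_u=e^{-uL}$, $u\geq0$, of completely positive contractions on $L^\infty$. We assume that it is {\it weak* continuous}: each $T_u$ is weak* continuous, and $T_uf\to f$ weak* as $u\to0$. The preadjoint semigroup on $L^1$ is then weakly continuous, hence strongly continuous (\cite[Section IX.1]{Y80}).

If $F$ is the Laplace transform of a finite complex measure $\mu$ on $[0,\infty)$, set
\begin{equation}\label{HP}
F(L)f=\int_0^\infty T_uf\,d\mu(u).
\end{equation}
The operator $F(L)$ is weak* continuous, being the adjoint of the corresponding integral $F(L)_*$ on $L^1$. Convolution of measures gives $(FG)(L)=F(L)G(L)$. For $\lambda>0$, we write $F(L+\lambda)$ for the operator associated with $F(\cdot+\lambda)$, that is, with $e^{-\lambda u}d\mu(u)$. The Poisson semigroup
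\[
P_t=e^{-t\sqrt L}=\int_0^\infty\phi_t(u)T_u\,du
\]
again consists of completely positive contractions. For $f\geq0$, Lemma \ref{density} yields
\begin{equation}\label{excessive}
P_tT_sf=\int_0^\infty\phi_t(u)T_{u+s}f\,du\leq e^{3s/t^2}\int_s^\infty\phi_t(u)T_{u}f\,du\leq e^{3s/t^2}P_tf.
\end{equation}

\subsection{A pointwise von Neumann inequality}

\begin{lemma}\label{key}
Suppose that the Laplace transform $F$ of $k\in L^1(0,\infty)$ satisfies $|F(z)|\leq1$ for $\re z>0$. Then, for all $f\in L^\infty$ and $t>0$,
\[
P_t|F(L+2t^{-2})f|^2\leq P_t|f|^2.
\]
\end{lemma}

\begin{proof}
Fix $t$ and a normal state $\rho$. Give $L^\infty$ the semi-inner product $(f,h)=\rho(P_t(h^*f))$. Let $H$ be the Hilbert space obtained by dividing out the null vectors and completing. By (\ref{KS}) and (\ref{excessive}),
\[
\|T_sf\|_H^2\leq\rho(P_tT_s|f|^2)\leq e^{3s/t^2}\|f\|_H^2.
\]
Thus $S_s=e^{-2s/t^2}T_s$ induces a semigroup on $H$ with $\|S_s\|\leq e^{-s/(2t^2)}$.

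For $h\in L^\infty$ the functional $(\cdot,h)$ is weak* continuous on $L^\infty$. Hence $\|S_sf-f\|_H^2\leq2\|f\|_H^2-2\re(S_sf,f)\to0$ as $s\to0$, and $(S_s)$ is strongly continuous on $H$. For the same reason, the weak* integral
\[
F(L+2t^{-2})f=\int_0^\infty k(s)S_sf\,ds
\]
agrees with the integral taken in $H$. Lemma \ref{vN} now says that
\[
\rho(P_t|F(L+2t^{-2})f|^2)\leq\rho(P_t|f|^2).
\]
Since $\rho$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The BMO space of the Poisson semigroup}

For $f\in L^\infty$, put $\|f\|_{(t)}=\|P_t|f|^2\|_\infty^{\frac12}$. This is the supremum over $\rho$ of the seminorms $\|f\|_H$ above. So it is a weak* lower semicontinuous seminorm, and $\|f\|_{(t)}\leq\|f\|_\infty$. Definition (\ref{BMO}) reads
\[
\|f\|_{\BMO}=\sup_{t>0}\|f-P_tf\|_{(t)}.
\]
As observed in the proof of \cite[Proposition 2.4]{JM12}, applying (\ref{KS}) to $P_s$ and $f-P_sf$ gives
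\begin{equation}\label{Bloch}
\|P_sf-P_{2s}f\|_\infty\leq\|f\|_{\BMO},\qquad s>0.
\end{equation}

We define the space as in \cite{FMS19}. Let $\|f\|_{cr}=\max\{\|f\|_{\BMO},\|f^*\|_{\BMO}\}$, which is just $\|f\|_{\BMO}$ in the commutative case. Let $H^1$ consist of the $g\in L^1$ for which
\[
\|g\|_{H^1}=\sup\{|\langle f,g\rangle|:f\in L^\infty,\ \|f\|_{cr}\leq1\}<\infty.
\]
Each $f\in L^\infty$ defines a functional on $H^1$, of norm $\|f\|_{cr}$ by the bipolar theorem. The space $\BMO(\sqrt L)$ is the weak* closure of these functionals, with the dual norm. Since they separate the points of $H^1$, it is all of $(H^1)^*$. Its matrix norms come from the semigroups $id\otimes T_u$ on $M_m\otimes L^\infty$.

\section{$H^\infty$-calculus and imaginary powers}

\subsection{$H^\infty$-calculus}

A bounded calculus on one sector gives a bounded calculus on every larger sector. We therefore fix $\frac\pi2<\eta\leq\frac{3\pi}4$, and put
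\[
\theta=\frac12\Big(\eta+\frac\pi2\Big),\qquad\delta=\sin(\eta-\theta)=-\cos\theta.
\]
Let $\gamma$ be the boundary of $S_\theta$, oriented counterclockwise. Each $z\in\gamma$ has real part $-\delta|z|$ and lies at distance $\delta|z|$ from the complement of $S_\eta$.

Write $H^\infty(S_\eta)$ for the bounded analytic functions on $S_\eta$, with the supremum norm. Write $H_0^\infty(S_\eta)$ for those that are $O(\min\{|z|,|z|^{-1}\}^a)$ for some $a>0$. For $\Phi\in H_0^\infty(S_\eta)$, one sets
\begin{equation}\label{Cauchy}
\Phi(L)=\frac1{2\pi i}\int_\gamma\Phi(z)(z-L)^{-1}dz.
\end{equation}
On $\gamma$ we have $(z-L)^{-1}=-\int_0^\infty e^{uz}T_u\,du$. So $\Phi(L)=\int_0^\infty k(u)T_u\,du$ with $k(u)=-\frac1{2\pi i}\int_\gamma\Phi(z)e^{uz}dz$, and
\begin{equation}\label{N}
\|\Phi(L)\|_{L^\infty\to L^\infty}\leq\|k\|_1\leq\frac{N(\Phi)}{2\pi\delta},\qquad\text{where }N(\Phi)=\int_\gamma|\Phi(z)|\frac{|dz|}{|z|}.
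\end{equation}
The same computation, with a point of the right half plane in place of $L$, shows that $\Phi$ is the Laplace transform of $k$. Thus (\ref{Cauchy}) is a special case of (\ref{HP}).

For general $\Phi\in H^\infty(S_\eta)$, one sets $\Phi(L)=\psi(L)^{-1}(\Phi\psi)(L)$, where $\psi(z)=z(1+z)^{-2}$. That is, for $f,h\in L^\infty$,
\begin{equation}\label{general}
\Phi(L)f=h\quad\text{means}\quad(\Phi\psi)(L)f=\psi(L)h\ \text{ in }\BMO(\sqrt L).
\end{equation}
We will check that this defines an operator with a weak* dense domain.

\begin{definition}
$L$ has a {\it bounded $H^\infty(S_\eta)$-calculus} on $\BMO(\sqrt L)$ if there is a constant $C$ such that every $\Phi(L)$, $\Phi\in H^\infty(S_\eta)$, has a weak* continuous extension to $\BMO(\sqrt L)$ of norm at most $C\|\Phi\|_\infty$. The calculus is {\it completely bounded} if one constant works for $id\otimes L$ at all matrix levels.
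\end{definition}

We first show that a decaying symbol maps BMO into $L^\infty$.

\begin{lemma}\label{decay}
For $\Psi\in H_0^\infty(S_\eta)$ and $f\in L^\infty$, we have
\[
\|\Psi(L)f\|_\infty\leq\frac3\delta N(\Psi)\|f\|_{\BMO}.
\]
\end{lemma}

\begin{proof}
Let $q_s(z)=e^{-s\sqrt z}-e^{-2s\sqrt z}$, so that $q_s(L)=P_s-P_{2s}$. For $z\in\gamma\setminus\{0\}$ we have $\re\sqrt z\geq\frac12\sqrt{|z|}$, hence $|q_s(z)|\leq s\sqrt{|z|}\,e^{-s\sqrt{|z|}/2}$. Consequently
\[
\int_0^\infty|q_s(z)|\frac{ds}s\leq2.
\]
Also $\int_0^\infty q_s(z)^2\frac{ds}s=\ln\frac98$. This is Frullani's integral for $z>0$, and it extends to $S_\eta$ by analyticity. Inserting it into (\ref{Cauchy}) and using Fubini's theorem, we get
\[
\ln\frac98\cdot\Psi(L)f=\int_0^\infty(\Psi q_s)(L)(P_sf-P_{2s}f)\frac{ds}s.
\]
By (\ref{Bloch}) and (\ref{N}), the $L^\infty$ norm of the right hand side is at most
\[
\frac{\|f\|_{\BMO}}{2\pi\delta}\int_0^\infty N(\Psi q_s)\frac{ds}s\leq\frac{N(\Psi)}{\pi\delta}\|f\|_{\BMO}.
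\]
Finally, $\pi\ln\frac98>\frac13$.
\end{proof}

Here is the main estimate.

\begin{lemma}\label{estimate}
Let $C_\eta=1+\frac{24}\delta(2+\ln\frac1\delta)$. For $\Phi\in H_0^\infty(S_\eta)$ and $f\in L^\infty$, we have
\[
\|\Phi(L)f\|_{\BMO}\leq C_\eta\|\Phi\|_\infty\|f\|_{\BMO}.
\]
\end{lemma}

\begin{proof}
Assume $\|\Phi\|_\infty=1$ and fix $t>0$. The function
\[
\Psi_t(z)=\big(\Phi(z)-\Phi(z+2t^{-2})\big)\big(1-e^{-t\sqrt z}\big)
\]
belongs to $H_0^\infty(S_\eta)$, since its first factor decays at $\infty$ and its second at $0$. By the multiplicativity of (\ref{HP}),
\[
(1-P_t)\Phi(L)f=\Phi(L+2t^{-2})(f-P_tf)+\Psi_t(L)f.
\]
Apply Lemma \ref{key} to the first term and Lemma \ref{decay} to the second:
\begin{align*}
\|(1-P_t)\Phi(L)f\|_{(t)}&\leq\|f-P_tf\|_{(t)}+\|\Psi_t(L)f\|_\infty\\
&\leq\Big(1+\frac3\delta N(\Psi_t)\Big)\|f\|_{\BMO}.
\end{align*}

It remains to bound $N(\Psi_t)$. The sector $S_\eta$ is stable under translation to the right. So for $z\in\gamma$ and $u\geq0$ it contains the open disc of radius $\delta|z|$ about $z+u$, and Cauchy's estimate gives $|\Phi'(z+u)|\leq(\delta|z|)^{-1}$. With $r=t^2|z|$, it follows that
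\[
|\Psi_t(z)|\leq\min\Big\{2,\frac2{\delta r}\Big\}\min\{2,\sqrt r\}.
\]
Integrating over the two rays of $\gamma$,
\[
N(\Psi_t)\leq2\Big(\int_0^1\frac{2\,dr}{\sqrt r}+\int_1^{1/\delta}\frac{4\,dr}r+\int_{1/\delta}^\infty\frac{4\,dr}{\delta r^2}\Big)=16+8\ln\frac1\delta.
\]
Now take the supremum over $t$.
\end{proof}

The passage to all $\Phi$ and to the whole space is a matter of duality and approximation.

\begin{theorem}\label{main}
Let $T_u=e^{-uL}$ be a weak* continuous semigroup of positive contractions on $L^\infty$, completely positive in the noncommutative case. Then $L$ has a completely bounded $H^\infty(S_\eta)$-calculus on $\BMO(\sqrt L)$ for every $\frac\pi2<\eta<\pi$. For $\eta\leq\frac{3\pi}4$, the constant is at most $9C_\eta$.
\end{theorem}

\begin{proof}
Let $f\in L^\infty$ and $g\in H^1$. For $\Phi\in H_0^\infty(S_\eta)$ we have $(\Phi(L)f)^*=\tilde\Phi(L)f^*$, where $\tilde\Phi(z)=\overline{\Phi(\bar z)}$. So Lemma \ref{estimate} gives
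\begin{equation}\label{dual}
|\langle\Phi(L)f,g\rangle|\leq C_\eta\|\Phi\|_\infty\|f\|_{cr}\|g\|_{H^1}.
\end{equation}
Hence $\Phi(L)_*$ is bounded on $H^1$, and its adjoint extends $\Phi(L)$ to $\BMO(\sqrt L)$.

Now let $\Phi\in H^\infty(S_\eta)$, and put
\[
e_n(z)=\int_{1/n}^n\psi(sz)\frac{ds}s=\frac n{n+z}-\frac1{1+nz},\qquad n\geq1.
\]
These functions lie in $H_0^\infty(S_\eta)$, and $e_1=0$. On $S_\eta$ we have $|1+z|\geq\frac13(1+|z|)$, so $\sum_n|e_{n+1}(z)-e_n(z)|\leq\int_0^\infty|\psi(sz)|\frac{ds}s\leq9$. Apply (\ref{dual}) to the finite sums $\sum_n\varepsilon_n(e_{n+1}-e_n)\Phi$, with suitable $|\varepsilon_n|=1$. This gives
\[
\sum_{n\geq1}\big|\langle(\Phi e_{n+1}-\Phi e_n)(L)f,g\rangle\big|\leq9C_\eta\|\Phi\|_\infty\|f\|_{cr}\|g\|_{H^1}.
\]
Thus $(\Phi e_n)(L)_*g$ is a weak Cauchy sequence in $L^1$. The predual of a von Neumann algebra is weakly sequentially complete (\cite[Corollary III.5.2]{Ta79}), so the sequence has a weak limit $Ug\in L^1$. The last display shows that $\|Ug\|_{H^1}\leq9C_\eta\|\Phi\|_\infty\|g\|_{H^1}$. The adjoint $U^*$ is a weak* continuous operator on $\BMO(\sqrt L)$ with the same bound, and
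\begin{equation}\label{limit}
\langle U^*f,g\rangle=\lim_n\langle(\Phi e_n)(L)f,g\rangle.
\end{equation}

To identify $U^*$, we note that
\begin{equation}\label{approx}
\langle e_n(L)h,g\rangle\to\langle h,g\rangle,\qquad h\in L^\infty,\ g\in H^1.
\end{equation}
Indeed, $n(n+L)^{-1}h\to h$ weak* in $L^\infty$. The bounded sequence $h_n=(1+nL)^{-1}h$ satisfies $\|T_uh_n-h_n\|_\infty\leq u\|Lh_n\|_\infty\leq\frac{2u}n\|h\|_\infty$. Its weak* cluster points are therefore fixed by the semigroup, so they have seminorm zero and annihilate $H^1$. This proves (\ref{approx}).

Suppose that $(\Phi\psi)(L)f=\psi(L)h$ in $\BMO(\sqrt L)$. The function $e_n/\psi$ is a constant plus an element of $H_0^\infty(S_\eta)$. So we may apply $(e_n/\psi)(L)$ to both sides and get $(\Phi e_n)(L)f=e_n(L)h$. By (\ref{limit}) and (\ref{approx}), $U^*f=h$. Hence (\ref{general}) defines an operator, and $U^*$ extends it. Its domain contains every $e_n(L)L^\infty$, so it is weak* dense by (\ref{approx}), and the extension is unique.

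Finally, $C_\eta$ does not depend on the semigroup, and $id\otimes T_u$ satisfies our hypotheses on $M_m\otimes L^\infty$ for every $m$. So the calculus is completely bounded.
\end{proof}

\noindent{\bf Remark.} The quasi monotonicity of $e^{-tL^\alpha}$ and the equivalence of the spaces $\BMO(L^\alpha)$ are results of \cite{FMS19} with their own interest. The argument above bypasses them and does not reprove them.

\subsection{Imaginary powers}

\begin{corollary}\label{powers}
For $L$ as in Theorem \ref{main} and all $s\in\R$,
\[
\|L^{is}\|_{\BMO(\sqrt L)\to\BMO(\sqrt L)}\leq c\,(2+|s|)\ln(2+|s|)\exp\Big(\frac{\pi|s|}2\Big).
\]
\end{corollary}

\begin{proof}
Take $\eta=\frac\pi2+\frac1{2+|s|}$. Then $\delta^{-1}\leq c(2+|s|)$, and $|z^{is}|\leq e^{1+\pi|s|/2}$ on $S_\eta$.
\end{proof}

\noindent{\bf Remark.} Since $\|f\|_{cr}\leq2\|f\|_\infty$, the same bound holds from $L^\infty$ to $\BMO(\sqrt L)$. For that norm, the factor in front of the exponential in \cite[Section 3.2]{FMS19} is $(1+|s|)^{\frac32}$.

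\section{Examples}

Theorem \ref{main} covers all the examples in \cite[Section 4]{FMS19}, including the semigroups of Fourier multipliers on group von Neumann algebras. The first example below shows that it covers more, and the second that its angle cannot be lowered.

\begin{example}
The $\Gamma^2\geq0$ criterion, in the form used in \cite{FMS19}, asks that
\[
T_t|T_uf|^2-|T_{t+u}f|^2\leq T_u(T_t|f|^2-|T_tf|^2)
\]
for all $t,u>0$ and $f\in L^\infty$. Let $-L=\frac12\partial_x^2+x\partial_x$ on $\R$. Then $T_tf(x)$ is the mean of $f$ for the Gaussian law with center $e^tx$ and variance $v_t=\frac12(e^{2t}-1)$. For $f(x)=e^{i\varepsilon x}$ we have $|T_tf|^2=e^{-\varepsilon^2v_t}$. Letting $\varepsilon\to0$, the criterion would force $v_{t+u}-v_u\leq v_t$. But $v_{t+u}-v_u=e^{2u}v_t$. So the criterion fails for $L$, while Theorem \ref{main} applies. The theorem applies equally to the heat semigroup of any complete Riemannian manifold, whatever its Ricci curvature.
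\end{example}

\begin{example}
Following \cite[Example 2]{FMS19}, let $L=\partial_x$ on $\R$, so that $T_tf=f(\cdot-t)$. The functions $e^{\mp ix}$ are nonzero in $\BMO(\sqrt L)$, and
\[
L^{is}e^{\mp ix}=e^{\pm\pi s/2}e^{\mp ix}.
\]
Hence $\frac\pi2$ cannot be replaced by a smaller number in Theorem \ref{main} or in Corollary \ref{powers}.
\end{example}

\end{document}
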